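# The sharp isoperimetric and Sobolev inequalities with monomial weights, by slicing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Cabré–Ros-Oton isoperimetric inequality for the weight $|x_1|^{A_1}\cdots|x_n|^{A_n}$. Its functional form in $n$ variables follows from the same inequality in $n-1$ variables by one substitution, the AM–GM inequality and Hölder's inequality. The proof uses no PDE, transport map, symmetrization or Brunn–Minkowski-type theorem. The same substitution then gives the best constant in the weighted Sobolev inequality for every exponent.

## 1. Introduction

Let $A_1,\dots,A_n\ge0$ be real numbers, of which $k$ are positive. Put
$$x^A=|x_1|^{A_1}\cdots|x_n|^{A_n},\qquad dm=x^A\,dx,\qquad D=n+A_1+\dots+A_n,$$
$$\Sigma=\{x\in\mathbb R^n: x_i>0\text{ whenever }A_i>0\},\qquad B=\{x\in\Sigma:|x|<1\},\qquad \omega=m(B).$$
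Write $P(\Omega)=\int_{\partial\Omega}x^A\,d\sigma$, and let $\|\cdot\|_p$ be the norm of $L^p(\Sigma,m)$.

The weight vanishes on the flat faces of $B$, so polar coordinates give $P(B)=D\omega$. Computing $\int_\Sigma e^{-|x|^2}dm$ in polar and in Cartesian coordinates gives
$$\omega=\frac{\prod_i\Gamma\big(\frac{A_i+1}2\big)}{2^{k}\,\Gamma\big(1+\frac D2\big)}.$$

We prove the two main results of Cabré and Ros-Oton [6, Theorems 1.4 and 1.3].

**Theorem 1.** *For every bounded Lipschitz domain $\Omega\subset\mathbb R^n$,*
$$\frac{P(\Omega)}{m(\Omega)^{(D-1)/D}}\ \ge\ D\omega^{1/D}=\frac{P(B)}{m(B)^{(D-1)/D}} .$$

**Theorem 2.** *Let $1\le p<D$, $p_*=pD/(D-p)$ and $p'=p/(p-1)$. Then $\|u\|_{p_*}\le C_p\|\nabla u\|_p$ for all $u\in C^1_c(\mathbb R^n)$. The best constants are*
$$C_1=\frac1{D\omega^{1/D}},\qquad C_p=D^{-1/p}\Big(\frac{p-1}{D-p}\Big)^{1/p'}\left(\frac{p'\,\Gamma(D)}{D\omega\,\Gamma(D/p)\,\Gamma(D/p')}\right)^{1/D}\quad(p>1).$$
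*For $p>1$, equality holds for $(b+c|x|^{p'})^{1-D/p}$ with any $b,c>0$. For $p=1$, the constant is not attained in $W^{1,1}_0(\mathbb R^n,m)$.*

Here $W_0^{1,1}$ is the closure of $C^1_c(\mathbb R^n)$ in the weighted $W^{1,1}$ norm. The formula for $C_1$ in the arXiv version of [6] gives the isoperimetric constant, which is the reciprocal of the one above.

### Earlier proofs

The planar case with one weighted variable is due to Maderna and Salsa [12]. For general monomial weights I know of four approaches.

- **Elliptic PDE.** Cabré and Ros-Oton [6] solve a Neumann problem and apply the Alexandroff–Bakelman–Pucci method. This needs elliptic regularity up to the boundary and the area formula. The method was extended to concave homogeneous weights in [7], and to uniqueness and stability in [8].
- **Symmetrization.** Brock, Chiacchio and Mercaldo [5] independently treat the orthant. They reduce the planar case to an earlier half-plane theorem, and then induct by symmetrizing two-dimensional slices.
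- **Optimal transport.** Nguyen [14], following [9], uses Brenier's map, McCann's almost-everywhere Monge–Ampère equation and Aleksandrov second derivatives.
- **Brunn–Minkowski theory.** Milman and Rotem [13] deduce the isoperimetric inequality from the Borell–Brascamp–Lieb theorem. This is the simplest earlier proof I know.

### What is new

The theorems are known. The contribution is the proof in Sections 2 and 3, in which **the sharp inequality is its own induction hypothesis**. I have not found this argument in the literature.

The deduction in [13] is short because it quotes a stronger theorem. Written out in full, it requires a three-function inequality on the line and its extension to $\mathbb R^n$. It then uses the concavity of a power of the weight, differentiates the measure of a Minkowski sum, and needs the resulting Minkowski content to be identified with $P(\Omega)$. Here these steps are replaced by a one-variable substitution, the four-line estimate (4), and a mollification.

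Several ingredients are classical:

- Normalizing two objects to have the same largest cross-section goes back to Bonnesen [3]. See Dinghas and Schmidt [10] for the unweighted isoperimetric inequality, and Bobkov and Ledoux [2] for the unweighted Sobolev inequality.
- Lemma 3 is an infinitesimal form of the level-set comparison of Henstock and Macbeath [11].
- Counting the weight as extra dimensions in the AM–GM inequality is as in [6].
- Section 4 follows the usual route of rearrangement and Bliss's inequality [1, 4, 15], and uses Young's inequality in the manner of [9].

No result from these papers is assumed. Apart from basic integration theory, we use only the a.e. calculus of Lipschitz, monotone and Sobolev functions, and the divergence theorem.

## 2. A substitution

**Lemma 3.** *Let $V\ge0$ be absolutely continuous on $\mathbb R$ with compact support. Let $G\ge0$ be continuous on a compact interval $J$, and suppose $\max V=\max G$. Then there is a Borel function $s:\mathbb R\to J$ such that*
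$$G(s(t))\ge V(t)\ \text{ for all }t,\qquad -\int_{\mathbb R}s\,V'\,dt\ \ge\ \int_JG .$$

*Proof.* Let $M=V(t_0)$ be the common maximum. For $0\le\lambda\le M$, let $s_-(\lambda)$ and $s_+(\lambda)$ be the smallest and largest points of $\{G\ge\lambda\}$. Both are monotone in $\lambda$. Put $s(t)=s_-(V(t))$ for $t\le t_0$, and $s(t)=s_+(V(t))$ for $t>t_0$. Then $G(s)\ge V$. Substituting $\lambda=V(t)$ on each side of $t_0$ gives
$$-\int_{\mathbb R}sV'\,dt=\int_0^M(s_+-s_-)\,d\lambda\ \ge\ \int_0^M|\{G\ge\lambda\}|\,d\lambda=\int_JG.\qquad\square$$

The rule $\int_{t_1}^{t_2}\psi(V)V'\,dt=\int_{V(t_1)}^{V(t_2)}\psi$ used here does not require $V$ to be monotone. For continuous $\psi$ it is the chain rule, and it passes to bounded Borel $\psi$ by bounded pointwise limits.

## 3. The isoperimetric inequality

From now on $q=D/(D-1)$, with $q=\infty$ if $D=1$.

**Proposition 4.** *Every compactly supported Lipschitz function $f$ on $\mathbb R^n$ satisfies*
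$$\|\nabla f\|_1\ \ge\ D\omega^{1/D}\,\|f\|_q. \tag{1}$$

*Proof.* If $D=1$, then (1) reads $\int_{\mathbb R}|f'|\ge2\max|f|$, which is clear. So let $D>1$. We may assume that $f\ge0$ and that $f\not\equiv0$ on $\Sigma$. We use induction on $n$.

**Slices.** Write $x=(z,t)\in\Sigma_0\times I=\Sigma$, where $t=x_n$, and put $a=A_n$. Let $m_0,\omega_0,d$ be the analogues of $m,\omega,D$ in the variables $z\in\Sigma_0$. Then
$$dm=t^a\,dm_0\,dt,\qquad d+a=D-1.$$
If $n=1$, then $m_0$ is a unit point mass, $\omega_0=1$ and $d=0$. When $a$ or $d$ is zero, omit below every term with coefficient zero and every factor with exponent zero. With this convention the argument includes the base case.

Put
$$v(t)=\int_{\Sigma_0} f(z,t)\,dm_0(z),\qquad N(t)=\|f(\cdot,t)\|_{L^{d/(d-1)}(\Sigma_0,m_0)} .$$
On each slice,
$$\int|\nabla_zf|\,dm_0\ \ge\ d\,\omega_0^{1/d}N,\qquad\quad \int f^q\,dm_0\ \le\ \big(N^dv^{a+1}\big)^{\frac1{D-1}}. \tag{2}$$
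For $n=1$ both statements are trivial. For $n>1$, the first is the induction hypothesis. The second is Hölder's inequality for $f^q=f^{\frac d{D-1}}f^{\frac{a+1}{D-1}}$, with the conjugate exponents $\frac{D-1}{d-1}$ and $\frac{D-1}{a+1}$.

**Comparison with the ball.** The weighted cross-sections of $f$ and of $B$ are
$$V(t)=t^av(t)\quad(t\in I),\qquad G(s)=\omega_0\,s^a(1-s^2)^{d/2}\quad\big(s\in J=\overline I\cap[-1,1]\big),$$
and $\int_JG=\omega$. Set $V=0$ outside $I$. Then $V$ is absolutely continuous on $\mathbb R$, because $v$ is Lipschitz and $a>0$ whenever $I\ne\mathbb R$.

Multiply $f$ by a constant so that $\max V=\max G$, and take $s=s(t)$ from Lemma 3. Since $|s|\le1$, the Cauchy–Schwarz inequality gives
$$|\nabla f|\ \ge\ \sqrt{1-s^2}\,|\nabla_zf|-s\,\partial_tf. \tag{3}$$

Integrate (3) in $z$, and use the first part of (2) and $V'=t^a(v'+av/t)$. For a.e. $t\in I$ we get
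$$\begin{aligned}
t^a\!\int|\nabla f|\,dm_0+sV'
&\ \ge\ t^a\Big(d\cdot\omega_0^{1/d}\sqrt{1-s^2}\,N+a\cdot\frac{sv}t\Big)\\
&\ \ge\ (D-1)\,t^a\Big(\frac{G(s)}{t^a}\,N^dv^a\Big)^{\frac1{D-1}}\\
&\ \ge\ (D-1)\,t^a\big(N^dv^{a+1}\big)^{\frac1{D-1}}\\
&\ \ge\ (D-1)\,t^a\!\int f^q\,dm_0 .
\end{aligned}\tag{4}$$
The second line is AM–GM with weights $d$ and $a$; note that $s\ge0$ and $t>0$ when $a>0$. The third line is $G(s)\ge V$. The fourth is the second part of (2).

Now integrate (4) over $I$. Since $-\int sV'\ge\omega$, one more use of AM–GM gives
$$\|\nabla f\|_1\ \ge\ \omega+(D-1)\|f\|_q^q\ \ge\ D\omega^{1/D}\|f\|_q.\qquad\square$$

**Proof of Theorem 1.** The case $D=1$ is trivial, so let $D>1$. Up to a null set, $\mathbb R^n$ is the union of $2^k$ reflected copies of $\Sigma$. Add (1) over these copies and use the triangle inequality in $L^q$. This shows that (1) also holds, with the same constant, when both norms are taken over $(\mathbb R^n,m)$.

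Apply this to $f_\varepsilon=\mathbf 1_\Omega*\rho_\varepsilon$, where $\rho_\varepsilon$ is a standard mollifier. By the divergence theorem,
$$\nabla f_\varepsilon(x)=-\int_{\partial\Omega}\rho_\varepsilon(x-y)\,\nu(y)\,d\sigma(y).$$
Therefore
$$D\omega^{1/D}\Big(\int_\Omega f_\varepsilon^q\,dm\Big)^{1/q}\le\int_{\mathbb R^n}|\nabla f_\varepsilon|\,dm\le\int_{\partial\Omega}\int_{\mathbb R^n}\rho_\varepsilon(x-y)\,x^A\,dx\,d\sigma(y).$$
Let $\varepsilon\to0$. The left side tends to $D\omega^{1/D}m(\Omega)^{(D-1)/D}$, because $f_\varepsilon\to1$ boundedly on $\Omega$. The right side tends to $P(\Omega)$, because $x^A$ is continuous. $\square$

## 4. The Sobolev inequality

We now deduce Theorem 2 from Proposition 4 and Lemma 3. All level sets are taken in $\Sigma$.

### The case $1<p<D$

Replacing $u$ by $|u|$, we may assume that $u\ge0$ is Lipschitz, compactly supported and not identically zero on $\Sigma$.

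**Step 1: reduction to one variable.** For $r>0$ let
$$\varphi(r)=\inf\{\tau\ge0: m(u>\tau)\le\omega r^D\},\qquad E(r)=\int_{\{u>\varphi(r)\}}|\nabla u|^p\,dm .$$
The function $\varphi$ is nonincreasing and vanishes for large $r$, while $E$ is nondecreasing. Moreover, $\varphi(|x|)$ has the same distribution as $u$, and
$$m(u>\varphi(r))\le\omega r^D\le m(u\ge\varphi(r)).$$

For $r<R$, apply (1) to $f=\min\{(u-\varphi(R))_+,\ \varphi(r)-\varphi(R)\}$. This function equals $\varphi(r)-\varphi(R)$ on a set of measure at least $\omega r^D$. Its gradient is a.e. equal to $\mathbf 1_S\nabla u$, where $S=\{\varphi(R)<u<\varphi(r)\}$ and $m(S)\le\omega(R^D-r^D)$. Hence
$$D\omega r^{D-1}\big(\varphi(r)-\varphi(R)\big)\le\int_S|\nabla u|\,dm\le\big(E(R)-E(r)\big)^{1/p}\big(\omega(R^D-r^D)\big)^{1/p'} .$$

The first inequality shows that $\varphi$ is locally Lipschitz with $|\varphi'|\le\|\nabla u\|_\infty$, so $\varphi$ is Lipschitz. Dividing by $R-r$ and letting $R\downarrow r$ gives $D\omega r^{D-1}|\varphi'|^p\le E'$ a.e. Thus
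$$\|u\|_{p_*}^{p_*}=D\omega\int_0^\infty\varphi^{p_*}r^{D-1}dr,\qquad\|\nabla u\|_p^p\ge D\omega\int_0^\infty|\varphi'|^pr^{D-1}dr. \tag{5}$$

**Step 2: the one-variable inequality.** Put $\gamma=\frac{p(D-1)}{D-p}$ and $\beta=\frac{D-p}{p-1}$. Then
$$\gamma q=(\gamma-1)p'=p_*,\qquad\beta\gamma=(D-1)p'.$$
Define
$$X=\int_0^\infty\varphi^{p_*}r^{D-1}dr,\qquad Y=\int_0^\infty\big(|\varphi'|/\beta\big)^pr^{D-1}dr .$$
For $U(r)=(1+r^{p'})^{1-D/p}$, the corresponding quantities are Beta integrals:
$$X_U=\int_0^\infty\frac{r^{D-1}\,dr}{(1+r^{p'})^{D}}=\frac{\Gamma(D/p)\,\Gamma(D/p')}{p'\,\Gamma(D)},\qquad Y_U=\int_0^\infty\frac{r^{D-1+p'}\,dr}{(1+r^{p'})^{D}}=\frac D\beta X_U .$$

Let
$$V(r)=r^{D-1}\varphi(r)^\gamma\quad(r>0),\qquad G(s)=\Big(\frac s{1+s^{p'}}\Big)^{D-1}\quad(s\ge0),$$
with $V=0$ for $r\le0$. Then $V$ is absolutely continuous and $\int_0^\infty G=X_U+Y_U$.

Multiply $u$ by a constant so that $\max V=\max G$. Take $s=s(r)$ from Lemma 3 with $J=[0,L]$, where $L$ is large enough for $J$ to contain the maximum point of $G$. The inequality $G(s)\ge V$ gives
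$$\frac sr\,\varphi^\gamma\ \ge\ (1+s^{p'})\,\varphi^{p_*},$$
and Young's inequality gives
$$p'\,s\varphi^{\gamma-1}\,\frac{|\varphi'|}\beta\ \le\ s^{p'}\varphi^{p_*}+\frac{(|\varphi'|/\beta)^p}{p-1}.$$
On subtracting, the terms $s^{p'}\varphi^{p_*}$ cancel, so
$$-\frac{sV'}{(D-1)r^{D-1}}=p'\,s\varphi^{\gamma-1}\frac{|\varphi'|}\beta-\frac sr\varphi^\gamma\ \le\ \frac{(|\varphi'|/\beta)^p}{p-1}-\varphi^{p_*}.$$

Integrate against $r^{D-1}dr$, use Lemma 3, and let $L\to\infty$. This gives
$$\frac{X_U+Y_U}{D-1}\ \le\ \frac Y{p-1}-X .$$
Since $(p-1)X_U/Y_U=1-p/D$, this can be rewritten as the first inequality in
$$\frac Y{Y_U}\ \ge\ \Big(1-\frac pD\Big)\frac X{X_U}+\frac pD\ \ge\ \Big(\frac X{X_U}\Big)^{p/p_*}. \tag{6}$$
The second inequality is AM–GM, because $p/p_*=1-p/D$.

**Step 3: the constant and the extremals.** By (5) and (6),
$$\frac{\|u\|_{p_*}}{\|\nabla u\|_p}\le\frac{(D\omega X_U)^{1/p_*}}{\beta\,(D\omega Y_U)^{1/p}}=D^{-1/p}\beta^{-1/p'}(D\omega X_U)^{-1/D}=C_p.$$
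The second expression is the Sobolev quotient of $U(|x|)$. This quotient is unchanged by dilations and constant multiples, so every function $(b+c|x|^{p'})^{1-D/p}$ gives equality.

Suitable mollifications of $(U(|x|)-\varepsilon)_+$ belong to $C_c^1(\mathbb R^n)$ and converge to $U(|x|)$ in the norm $\|\cdot\|_{p_*}+\|\nabla\cdot\|_p$. So $C_p$ is best possible. The extremals lie in the completion of $C^1_c$ for this norm; they also lie in $L^p$ exactly when $p^2<D$.

### The case $p=1$

The inequality is (1). It is sharp, because the functions $\min\{1,(1+\varepsilon-|x|)_+/\varepsilon\}$ have $L^q$ norm at least $\omega^{1/q}$, while the $L^1$ norms of their gradients tend to $D\omega$. They can be mollified.

To see that the constant is not attained, let $u\in W^{1,1}_0(\mathbb R^n,m)$ be nonzero on $\Sigma$. Take $u_j\in C^1_c$ converging to $u$ in norm and a.e. For $\tau>0$, apply (1) to $\min(|u_j|,\tau)$ and to $(|u_j|-\tau)_+$, and add. Fatou's lemma gives
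$$D\omega^{1/D}\big(\|\min(|u|,\tau)\|_q+\|(|u|-\tau)_+\|_q\big)\le\|\nabla u\|_1 .$$

In particular, $\nabla u\not\equiv0$ on $\Sigma$. The gradient of a Sobolev function vanishes a.e. on each level set, so $|u|$ is not a multiple of an indicator function on $\Sigma$. We can therefore choose $\tau$ so that both $\{0<|u|<\tau\}$ and $\{|u|>\tau\}$ have positive measure. The two truncations then sum to $|u|$ and are not proportional. Since $1<q<\infty$, the triangle inequality is strict, and
$$D\omega^{1/D}\|u\|_q<\|\nabla u\|_1.$$
This completes the proof of Theorem 2. $\square$
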